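# The annulus Harnack inequality for Green's functions, by expanding a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow proved that on a weighted graph the elliptic Harnack inequality makes the Green's function comparable at all points of a sphere about its pole, with no assumption on the geometry of the sphere. We give a short proof with an explicit constant. One energy inequality replaces his case analysis, and the same argument covers every radius. We also prove the resulting characterization of the elliptic Harnack inequality, whose original wording needs a small correction.

## 1. The theorem

Let $G$ be a connected, locally finite graph with symmetric edge weights $\nu_{ab}>0$. Write $d$ for the graph distance, and put
$$B(a,r)=\{b:d(a,b)\le r\},\qquad \mu(a)=\sum_{b\sim a}\nu_{ab},\qquad \Delta f(a)=\frac1{\mu(a)}\sum_{b\sim a}\nu_{ab}\bigl(f(b)-f(a)\bigr).$$
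A function $h$ is *harmonic* on a set if $\Delta h=0$ there.

The graph has *controlled weights* if there is $p>0$ with $\nu_{ab}\ge p\,\mu(a)$ whenever $a\sim b$. In that case
$$h(b)\le p^{-1}h(a)\qquad\text{if $h\ge0$ is harmonic at $a$ and $b\sim a$.}\tag{1}$$

The *elliptic Harnack inequality* holds with constant $H\ge1$ if, for all $a\in G$ and $r\ge1$,
$$\max_{B(a,r)}h\le H\min_{B(a,r)}h\qquad\text{whenever $h\ge0$ is harmonic on $B(a,2r)$.}\tag{EHI}$$

Let $X$ be the random walk with transition probabilities $\nu_{ab}/\mu(a)$. The Green's function of $D\subset G$ is
$$g_D(a,b)=\frac1{\mu(b)}\sum_{n\ge0}\mathbb P^a(X_0,\dots,X_n\in D,\ X_n=b).$$

**Theorem 1.** *Assume controlled weights and (EHI). Let $o\in G$, $R\ge1$ and $D\supset B(o,2R)$, and let $j\ge3$ be an integer. If $d(o,y)\le R$ and $d(o,x)>6R/2^j$, then*
$$g_D(o,x)\le p^{-2}H^{j+2}\,g_D(o,y).$$

Taking $j=3$ and $C=p^{-2}H^5$ gives both inequalities of Barlow's theorem [B, Theorem 2], under his hypotheses:
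$$C^{-1}g_D(o,y)\le g_D(o,x)\le C\,g_D(o,y)\qquad\text{if }d(o,x)=d(o,y)=R,\tag{A}$$
$$g_D(o,x)\le C\,g_D(o,y)\qquad\text{if }d(o,y)\le R<d(o,x).\tag{HG}$$

Of the three results in [B], this is the one we simplify. The polynomial growth bound [B, Theorem 1] also follows from one of our lemmas (Section 4). The remaining result, a counterexample about coupling, is not treated here.

### Previous proofs

Grigor'yan and Telcs [GT2] derived (HG) from (EHI) under an additional bounded covering condition. Barlow [B] removed that condition. The difficulty is that there may be no short chain of balls joining $x$ to $y$ away from the pole $o$.

Barlow takes the midpoints $x',y'$ of geodesics from $o$ to $x$ and $y$, and distinguishes two cases. If $d(x',y')\le R/3$, he chains through a third midpoint. Otherwise he compares both $g_D(o,x)$ and $g_D(o,y)$ with $g_D(x',y')$. This takes fourteen applications of a strengthened (EHI), to Green's functions with four different poles. Radii below 12, and radii not divisible by 12, are handled separately.

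I know of no simpler proof in the literature. Telcs [T, §4] quotes the result, and Barlow and Murugan [BM, Theorem 3.1] carry the same proof over to length spaces. See [BCM, §5] for extensions to non-geodesic spaces.

### What is new

We remove the pole instead of steering around it. Subtracting the Green's function of a small ball from $g_D(o,\cdot)$ leaves a nonnegative function that is harmonic at $o$, so (EHI) applies across $o$. Expanding one square shows that this function is still large enough at $o$.

The position of $x$ relative to $y$ never enters. The proof therefore has no geometric cases, uses a single geodesic, and needs no reduction to special radii. Apart from (EHI) and (1), its only tool is summation by parts.

The same idea shows that for $R\ge48$ the inequality (A) holds with $C=H^3$, even without controlled weights (Proposition 5).

The ingredients are classical. Lemma 2 is a form of the series law for effective resistance (see [LP, Chapter 2]), and truncated Green's functions were already used as test functions in [LSW]. Lemma 3 is the usual Harnack chain along a geodesic, as in the proof of [B, Theorem 1]. The contribution is the observation that Lemma 2 replaces the whole comparison between different directions from $o$. Both lemmas are proved below.

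## 2. Proof of Theorem 1

The function $g_D$ is symmetric, vanishes unless both arguments lie in $D$, and increases with $D$. It is the increasing limit of $g_{D\cap B(o,N)}$ as $N\to\infty$. We may therefore assume that $D$ is finite and $D\ne G$. (If $D=G$ is finite, then $g_D\equiv\infty$.)

Write $g_a=g_D(a,\cdot)$, so that $-\mu\,\Delta g_a=\mathbf 1_{\{a\}}$ on $D$. For finitely supported $f$ and $\varphi$, summation by parts gives
$$\mathcal E(f,\varphi):=\sum_{\text{edges }\{a,b\}}\nu_{ab}\bigl(f(a)-f(b)\bigr)\bigl(\varphi(a)-\varphi(b)\bigr)=-\sum_a\mu(a)f(a)\Delta\varphi(a).\tag{2}$$
In particular,
$$\mathcal E(g_a,f)=f(a)\qquad\text{if $f$ vanishes off $D$.}\tag{3}$$

**Lemma 2.** *Let $U\subset D$ and $k=g_o-g_U(o,\cdot)$. Then $0\le k\le g_o$, and $k$ is harmonic on $U$. If $g_x\ge t\ge0$ at $o$, on $U$, and at every neighbour of $U$, then $k(o)\ge t$.*

*Proof.* The first two assertions hold because $0\le g_U(o,\cdot)\le g_o$ and these two functions have the same Laplacian on $U$.

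Let $w=\min(g_x,t)$. It equals $t$ at $o$, on $U$ and at the neighbours of $U$. Thus $k$ and $w$ are both harmonic on $U$, and by (2) both are $\mathcal E$-orthogonal to $g_U(o,\cdot)$. Both vanish off $D$, so (3) gives
$$\mathcal E(k,k)=\mathcal E(g_o,k)=k(o),\qquad \mathcal E(k,w)=\mathcal E(g_o,w)=t.$$
Along each edge, the increment of $w$ lies between $0$ and the increment of $g_x$. Hence $\mathcal E(w,w)\le\mathcal E(g_x,w)=w(x)\le t$, and
$$0\le\mathcal E(k-w,k-w)\le k(o)-2t+t.\qquad\square$$

**Lemma 3.** *Assume controlled weights and (EHI). Let $z_0,\dots,z_n$ be a geodesic, and let $h\ge0$ be harmonic on $V=\{v:d(z_n,v)<n\}$. Then for every integer $j\ge0$,*
$$h(z_{\lfloor n/2^j\rfloor})\le p^{-2}H^j\,h(z_n).$$

*Proof.* If $m/2<l<m\le n$, then $B(z_m,2(m-l))\subset V$, so (EHI) gives $h(z_l)\le Hh(z_m)$.

Put $n_i=\min(n,\lfloor n/2^i\rfloor+2)$. Then $n_0=n$, and for each $i$ either $n_{i+1}=n_i$ or $n_i/2<n_{i+1}<n_i$. Thus $h(z_{n_j})\le H^jh(z_n)$. Since $h$ is harmonic at $z_1,\dots,z_n$, at most two uses of (1) take us from $z_{n_j}$ to $z_{\lfloor n/2^j\rfloor}$. $\square$

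**Proof of Theorem 1.** Put
$$r=\lfloor R/2^j\rfloor,\qquad U=\{v:d(o,v)<3r\},\qquad t=\min_{B(o,3r)}g_x,$$
and let $k$ be as in Lemma 2. Take a geodesic $o=z_0,\dots,z_n=y$, and let $z=z_{\lfloor n/2^j\rfloor}\in B(o,r)$. Then
$$g_o(x)=g_x(o)\ \le\ Ht\ \le\ Hk(o)\ \le\ H^2k(z)\ \le\ H^2g_o(z)\ \le\ p^{-2}H^{j+2}g_o(y).$$
The five inequalities are, in order:

1. (EHI) for $g_x$, which is harmonic on $B(o,6r)\subset D\setminus\{x\}$.
2. Lemma 2.
3. (EHI) for $k$, which is harmonic on $B(o,2r)\subset U$.
4. The bound $k\le g_o$.
5. Lemma 3 for $g_o$, which is harmonic on $\{v:d(y,v)<n\}\subset D\setminus\{o\}$.

When $r=0$, steps 1 and 3 hold trivially, because $t=g_x(o)$ and $z=o$. $\square$

This completes the proof of (A) and (HG). Nothing below is needed for it.

## 3. The converse

Theorem 2 of [B] ends by saying that (EHI) and (HG) are equivalent. The implication from (HG) to (EHI) is quoted there from [GT1, GT2]. With (HG) worded as in the arXiv version of [B], which is the wording above, that implication is false.

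**Example.** On the 3-regular tree with unit weights,
$$g_{B(o,N)}(o,v)=\tfrac23\bigl(2^{-d(o,v)}-2^{-N-1}\bigr)\qquad\text{for } d(o,v)\le N,$$
as one checks by taking the Laplacian. Letting $N\to\infty$ gives $g_G(o,v)=\frac23\,2^{-d(o,v)}$. Let $m=\lfloor R\rfloor$, $D\supset B(o,2R)$ and $d(o,y)\le R<d(o,x)$. Then
$$g_D(o,x)\le\tfrac23\,2^{-m-1}\le g_{B(o,m)}(o,y)\le g_D(o,y),$$
so (HG) holds with $C=1$.

However, if $d(o,a)=2r+1$, the function $2^{-d(o,\cdot)}$ is harmonic on $B(a,2r)$ and varies by a factor $4^r$ on $B(a,r)$. So (EHI) fails.

The remedy is to let the ranges of $x$ and $y$ overlap. (The definition of (HG) is also modified in Grigor'yan's correction [G] to [GT1].) Say that (HG′) holds if there is $C\ge1$ such that, for all $o$, all $R\ge1$ and all finite $D\supset B(o,2R)$,
$$g_D(o,x)\le C\,g_D(o,y)\qquad\text{whenever }d(o,y)\le R\text{ and }d(o,x)\ge R/2.\tag{HG$'$}$$

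**Corollary 4.** *For graphs with controlled weights, (EHI) and (HG′) are equivalent.*

*Proof.* Theorem 1 with $j=4$ shows that (EHI) implies (HG′). The converse is the standard balayage argument, as in [GT1, §10], which we include for completeness.

Let $r\ge1$ be an integer and let $h\ge0$ be harmonic on $D=B(o,11r)$. We claim that
$$h(a)\le Ch(b)\qquad\text{for all }a,b\in B(o,r).\tag{4}$$
If $D=G$, then $h$ is constant. Otherwise let $u$ equal $h$ on $A=B(o,3r)$, vanish off $D$, and be harmonic on $D\setminus A$. By the maximum principle, $u\le h$. So $\Delta u\le\Delta h=0$ on $A$, with equality at distance less than $3r$ from $o$. By (2) and (3),
$$u=\sum_{d(o,v)=3r}c_v\,g_v,\qquad c_v=-\mu(v)\Delta u(v)\ge0.$$
For each such $v$ we have $d(v,a)\ge2r$, $d(v,b)\le4r$ and $B(v,8r)\subset D$. Hence (HG′) gives $g_v(a)\le Cg_v(b)$, and summing proves (4).

Now let $h\ge0$ be harmonic on $B(o,2R)$. Any two points of $B(o,R)$ are joined inside $B(o,R)$ by a path of length at most $2\lfloor R\rfloor$. If $R<11$, then (1) gives (EHI) with constant $p^{-20}$. If $R\ge11$, put $r=\lfloor R/11\rfloor$ and cut the path into at most 44 pieces of length at most $r$. Applying (4) around an endpoint of each piece gives (EHI) with constant $C^{44}$. $\square$

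## 4. Two complements

For large radii, moving the ball $U$ towards $y$ makes Lemma 3 unnecessary. Three applications of (EHI) then suffice.

**Proposition 5.** *Assume (EHI), but not controlled weights. If $d(o,x)=d(o,y)=R\ge48$ and $D\supset B(o,2R)$, then $g_D(o,x)\le H^3g_D(o,y)$.*

*Proof.* As before, we may assume that $D$ is finite and $D\neq G$. Let $r=\lfloor(R-3)/5\rfloor\ge9$, so that $5r+3\le R\le5r+7\le6r-2$. Take a geodesic $o=z_0,\dots,z_R=y$. Apply Lemma 2 with $U=B(z_r,2r)$ and $t=\min_{B(z_r,2r+1)}g_x$. Then
$$g_x(o)\le Ht\le Hk(o)\le H^2k(z_{2r})\le H^2g_o(z_{2r})\le H^3g_o(y).$$
Here (EHI) is applied:

- to $g_x$ on $B(z_r,2r+1)$, whose double lies in $B(o,5r+2)\subset D\setminus\{x\}$;
- to $k$ on $B(z_r,r)$, which contains $o$ and $z_{2r}$ and whose double is $U$;
- to $g_o$ on $B(z_{4r-1},2r-1)$, which contains $z_{2r}$ and $y$ and whose double lies in $D\setminus\{o\}$. $\square$

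Lemma 3 also gives the polynomial growth bound [B, Theorem 1]. The counting argument is Barlow's, and I claim no novelty for it.

**Corollary 6.** *Assume controlled weights and (EHI), and let $\theta=\log_2H$. Then $|B(o,R)|\le1+p^{-2}HR^{1+\theta}$ for all $R\ge1$.*

*Proof.* Let $S=\{v:d(o,v)=n\}$ with $n\ge1$. For $v\in S$, let $h_v(a)$ be the probability that the walk started at $a$ first hits $S$ at $v$. Apply Lemma 3 to a geodesic from $v$ to $o$, with $j=\lfloor\log_2n\rfloor+1$. This gives
$$1=h_v(v)\le p^{-2}Hn^\theta\,h_v(o).$$
Since $\sum_vh_v(o)\le1$, we get $|S|\le p^{-2}Hn^\theta$. Now sum over $1\le n\le R$. $\square$
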